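\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Mt}{\widetilde M}

\title[Floer and quantum homologies with flux]{An explicit isomorphism between Floer homology and quantum homology for non-Hamiltonian isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Piunikhin--Salamon--Schwarz isomorphism from Hamiltonian to symplectic isotopies. On any closed symplectic manifold the two maps converge and are inverse to each other as soon as an isoperimetric constant of the flux is less than $1$. On K\"ahler manifolds this constant vanishes, so the flux may be arbitrary. The bound $1$ is optimal in every dimension $2n\ge4$. For $2n\ge6$, integral Floer homology can differ from quantum homology on an open set of fluxes.
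\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Piunikhin, Salamon and Schwarz \cite{PSS} proposed to identify Hamiltonian Floer homology with quantum homology by counting disks. They worked on semi-positive manifolds. Using the virtual moduli cycles of Liu and Tian \cite{LiuT}, Lu \cite[Theorem 1.1]{Lu} proved that their two maps are mutually inverse isomorphisms over $\Q$ on every closed symplectic manifold. Bai and Xu \cite{BX} have recently constructed the maps over $\Z$ in this generality and shown that the first is an isomorphism. Coefficients involving the fundamental group were studied by Ono and Pajitnov \cite{OP}.

These results assume that the isotopy is Hamiltonian. Floer homology itself does not need this assumption. L\^e and Ono \cite{LO} defined it for symplectic isotopies of semi-positive manifolds, and Ono \cite{O1,O2} extended the definition to all closed symplectic manifolds. It depends only on the flux $\xi\in H^1(M;\R)$, and the natural candidate for it is the Novikov homology of $\xi$ with quantum coefficients. The two are known to agree under monotonicity assumptions \cite{LO}, and when the flux is sufficiently small \cite{LO,O2}. Barraud and Gadbled \cite{BG} point out that disks can be used to compare them when the flux is small. For large flux on a general manifold, the deformation method of \cite{O1} gives equality of ranks, as shown by L\^e \cite{Le}. It does not give an isomorphism, because the Novikov ring changes when $\xi$ is rescaled.

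One would like Lu's theorem to hold for every symplectic isotopy. We prove that it does on every closed K\"ahler manifold. On an arbitrary closed symplectic manifold we prove it under an explicit bound on the flux. We then show that the unrestricted statement is false in every dimension greater than two, and that it can fail exactly at our bound.

\subsection{Outline and the main results}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Let $\Mt$ be its universal cover, $\pi$ the deck group, and $\Gamma=\pi_2(M)/(\ker\omega\cap\ker c_1)$. The coefficient ring $R$ is $\Q$ in general. If $M$ is semi-positive we also allow $R=\Z$.

Let $\theta=\{\theta_t\}$, $t\in S^1=\R/\Z$, be a smooth family of closed $1$-forms. Define $X_t$ by $\omega(X_t,\cdot)=-\theta_t$. The \emph{flux} of $\theta$ is $\xi=\int_0^1[\theta_t]\,dt$, which we also regard as a homomorphism $\pi\to\R$. We assume that the contractible $1$-periodic orbits of $X_t$ are nondegenerate. On $\Mt$ we write $\theta_t=dH_t$.

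Let $\widetilde{\mathcal L}$ consist of the pairs $\tilde x=[x,v]$, where $x$ is a loop in $\Mt$ and $v$ is a disk bounding it. Two disks are identified if $\omega$ and $c_1$ vanish on their difference. The action functional is
\[
\F([x,v])=-\int v^*\omega+\int_0^1H_t(x(t))\,dt .
\]
An element $(g,A)\in\pi\times\Gamma$ sends $[x,v]$ to $[gx,gv\sharp A]$. It lowers $\F$ by the \emph{weight}
\[
w_\xi(g,A)=\omega(A)-\xi(g).
\]
Give $g\,e^A$ the degree $-2c_1(A)$. Let $\Lambda_\xi$ be the graded ring whose homogeneous elements are the sums $\sum\lambda_{g,A}\,g\,e^A$, $\lambda_{g,A}\in R$, with finitely many terms of weight below any given bound. For a compatible almost complex structure $J$, the Floer complex $CF_*(\theta,J)$ is generated by the critical points of $\F$ and graded by the Conley--Zehnder index $\mu$, normalized as in \cite{Lu}. It is free of finite rank over $\Lambda_\xi$. Its chain homotopy type depends only on $\xi$ (see \cite{LO} and Remark~\ref{r:inv}). We write $HF_*(\xi)$ for its homology.

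Fix a Morse function $f$ on $M$ with a Morse--Smale metric, and let $C_*(\Mt)$ be the Morse complex of its lift. The quantum complex is
\[
QC_*(\xi)=\Lambda_\xi\otimes_{\Z\pi}C_*(\Mt).
\]
Its generators are the pairs $\langle a,A\rangle$, where $a\in\Mt$ is a critical point and $A\in\Gamma$. They have degree $\mu(\langle a,A\rangle)=\operatorname{ind}(a)-2c_1(A)$. We write $QH_*(\xi)$ for its homology.

Two changes of coefficients will be used. Replacing $\pi$ by $\pi/\ker\xi$ gives a commutative ring $\overline\Lambda_\xi$. Over this ring we obtain the complexes of \cite{LO}, and for $\xi=0$ those of \cite{Lu}. Next, let $\K$ be the field of series $\sum a_iq^{\lambda_i}$ with $a_i\in\Q$ and real $\lambda_i\to+\infty$. The rule $g\,e^A\mapsto q^{w_\xi(g,A)}$ maps both rings to $\K$. We denote the resulting total homologies by $HF(\xi;\K)$ and $QH(\xi;\K)$.

Choose a smooth function $\beta_+:\R\to[0,1]$ which vanishes for $s\le0$ and satisfies $0\le\beta_+'\le2$ and $\beta_+(s)+\beta_+(1-s)=1$. Let $n_+(\langle a,A\rangle,\tilde x)$ count the finite energy solutions $u:\R\times S^1\to\Mt$ of
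\[
\partial_su+J(u)\bigl(\partial_tu-\beta_+(s)X_t(u)\bigr)=0
\]
with $u(-\infty)\in W^u(a)$, $u(+\infty)=x$ and $[x,A\sharp u]=\tilde x$. Define $n_-(\tilde x,\langle a,A\rangle)$ in the same way, using $\beta_+(-s)$ and $W^s(a)$. The counts are discussed in \S\ref{s:moduli}. As in \cite{PSS,Lu}, put formally
\begin{align}
\Phi(\langle a,A\rangle)&=\sum_{\mu(\tilde x)=\mu(\langle a,A\rangle)}n_+(\langle a,A\rangle,\tilde x)\,\tilde x,\label{e:Phi}\\
\Psi(\tilde x)&=\sum_{\mu(\langle a,A\rangle)=\mu(\tilde x)}n_-(\tilde x,\langle a,A\rangle)\,\langle a,A\rangle.\label{e:Psi}
\end{align}

If $\xi\ne0$ then $H$ is unbounded, and the usual energy estimate for these disks is lost. The following constant governs what replaces it. For a closed $1$-form $\alpha$ set
\begin{equation}\label{e:kappa}
\kappa(J,\alpha)=\sup_x\frac{\bigl|\int_x\alpha\circ J\bigr|}{\ell(x)^2},
\qquad
\kappa(\xi)=\inf_{J,\ [\alpha]=\xi}\kappa(J,\alpha).
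\end{equation}
Here $x$ runs over the nonconstant contractible loops in $M$, and $\ell$ is length in the metric $\omega(\cdot,J\cdot)$. These numbers are finite, and $\kappa(t\xi)=|t|\kappa(\xi)$. Our first result is the following.

\begin{thm}\label{t:main}
Let $(M,\omega)$ be any closed symplectic manifold, and let $\theta$ have flux $\xi=[\alpha]$. If $\kappa(J,\alpha)<1$, then \eqref{e:Phi} and \eqref{e:Psi} define $\Lambda_\xi$-linear chain maps between $QC_*(\xi)$ and $CF_*(\theta,J)$ which are inverse to each other up to chain homotopy. In particular, whenever $\kappa(\xi)<1$ we have an isomorphism
\[
\Phi_*:QH_*(\xi)\longrightarrow HF_*(\xi)
\]
whose inverse is $\Psi_*$.
\end{thm}

A chain homotopy equivalence survives every change of coefficients, so the same holds over $\overline\Lambda_\xi$ and $\K$. Lu's theorem is the case $\xi=0$, $R=\Q$, over $\overline\Lambda_0$.

\begin{cor}\label{c:kahler}
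On a closed K\"ahler manifold, the conclusion of Theorem~\ref{t:main} holds for every flux.
\end{cor}

The number $1$ in Theorem~\ref{t:main} cannot be increased, and the inequality must be strict.

\begin{thm}\label{t:sharp}
For every $n\ge2$ there are a closed semi-positive symplectic manifold $M$ of dimension $2n$ and a class $\xi_0\in H^1(M;\R)$ such that
\[
\kappa(\xi_0)=1\qquad\text{and}\qquad\dim HF(\xi_0;\K)>\dim QH(\xi_0;\K).
\]
Thus the Floer and quantum complexes of $t\xi_0$ are homotopy equivalent for $0\le t<1$, but not for $t=1$.
\end{thm}

Over the integers, the isomorphism cannot be restored by taking the flux generic.

\begin{thm}\label{t:open}
Let $n\ge3$ and $R=\Z$. In Theorem~\ref{t:sharp} one can arrange that $c_1$ vanishes on $\pi_2(M)$, and that there is an open set $U\subset H^1(M;\R)$ with $\xi_0$ in its closure such that
\[
QH_*(\xi)=0\quad\text{and}\quad HF_*(\xi)\ne0\qquad\text{for all }\xi\in U\cup\{\xi_0\}.
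\]
This holds both over $\Lambda_\xi$ and over $\overline\Lambda_\xi$.
\end{thm}

\begin{rem}
The examples are consistent with \cite{Le}, since ranks over $\overline\Lambda_\xi$ do not detect torsion. They use no virtual techniques. For manifolds that are not semi-positive, Theorem~\ref{t:main} uses the established virtual counts over $\Q$, which we quote in \S\ref{s:moduli}. We do not treat the integral counts of \cite{BX}. We also leave open whether failure on an open set of fluxes can occur in dimension four.
\end{rem}

The maps and homotopies below are those of \cite{PSS,Lu}. What is new in Theorem~\ref{t:main} is the estimate that makes them converge. Quadratic isoperimetric inequalities have been used before to bound energy in Floer theory, for instance for magnetic fields in \cite{FMP}. The manifolds in Theorem~\ref{t:open} are a variant of Kotschick's \cite{K}, which rest on a construction of Fern\'andez, Gray and Morgan \cite{FGM}. Comparing Floer complexes by means of a loop of symplectomorphisms is an idea from \cite{Se,O2}.

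In \S\ref{s:energy} we prove the energy estimate and describe the moduli spaces. Theorem~\ref{t:main} and Corollary~\ref{c:kahler} are proved in \S\ref{s:proof}, and the examples are constructed in \S\ref{s:examples}.

\section{The disk solution spaces and their energy}\label{s:energy}

\subsection{The isoperimetric constant}

\begin{lem}\label{l:kappa}
For fixed $J$, the function $\kappa(J,\cdot)$ is a finite seminorm. For fixed $\alpha$, the function $\kappa(\cdot,\alpha)$ is upper semicontinuous in the $C^1$ topology. If $\alpha\circ J$ is closed, then $\kappa(J,\alpha)=0$.
\end{lem}

\begin{proof}
Fix the metric of $J$. There is a constant $C$ such that
\[
\Bigl|\int_x\sigma\Bigr|\le C\|\sigma\|_{C^1}\,\ell(x)^2
\]
for all $1$-forms $\sigma$ and all loops $x$. Indeed, a loop shorter than a fixed small number bounds a disk of area $O(\ell(x)^2)$, and Stokes' theorem applies. For longer loops the bound $\|\sigma\|_{C^0}\ell(x)$ suffices.

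This proves finiteness, and the seminorm properties are clear. Applying the inequality to $\sigma=\alpha\circ(J'-J)$, and comparing the metrics of $J$ and $J'$, gives upper semicontinuity. The last assertion holds because the loops in \eqref{e:kappa} are contractible.
\end{proof}

In particular $\kappa(\xi)<1$ on a neighborhood of $0$ in $H^1(M;\R)$. For the rest of this section and the next, we fix $\theta$, $J$ and $\alpha$ as in Theorem~\ref{t:main}. We write $\kappa=\kappa(J,\alpha)<1$ and choose a primitive $h:\Mt\to\R$ of $\alpha$.

\subsection{The energy of one component}

\begin{defn}
A pair of smooth functions $\beta:\R\to[0,1]$ and $K:\R\times S^1\times M\to\R$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item $|\beta'|\le2$ and $\|K\|_{C^1}\le1$.
\item There is a union $S\subset\R$ of at most two intervals of length one such that, for $s\notin S$, the function $K$ vanishes and $\beta$ is locally constant with values in $\{0,1\}$.
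\end{enumerate}
\end{defn}

The term $K$ serves only to achieve transversality. We consider the maps $u:\R\times S^1\to\Mt$ satisfying
\begin{equation}\label{e:floer}
\partial_su+J(u)\bigl(\partial_tu-Y_{s,t}(u)\bigr)=0,\qquad Y_{s,t}=\beta(s)X_t+X_{K_{s,t}},
\end{equation}
and having finite energy $E(u)=\iint|\partial_su|^2\,ds\,dt$. At an end where $\beta=1$, the loops $u_s=u(s,\cdot)$ converge to a periodic orbit. At an end where $\beta=0$, they converge to a point by removal of singularities.

Lift the path $s\mapsto u_s$ to a path $[u_s,v_s]$ in $\widetilde{\mathcal L}$. Each of its ends $u_\pm$ is then either a capped orbit $\tilde x$, or a pair $\langle p,A\rangle$ with $p\in\Mt$ and $A\in\Gamma$. We define the \emph{level} of an end by
\[
L(\tilde x)=\F(\tilde x),\qquad L(\langle p,A\rangle)=h(p)-\omega(A).
\]
In both cases $(g,A)\in\pi\times\Gamma$ lowers the level by $w_\xi(g,A)$.

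\begin{prop}\label{p:energy}
There is a constant $C$, depending only on $\theta$, $J$ and $h$, such that every finite energy solution of \eqref{e:floer} with admissible $(\beta,K)$ satisfies
\[
\frac{1-\kappa}2\,E(u)\le L(u_-)-L(u_+)+C .
\]
If $K=0$, and $\beta\equiv0$ or $\beta\equiv1$, the inequality holds with $C=0$.
\end{prop}

\begin{proof}
The function $p\mapsto\int_0^1H_t(p)\,dt-h(p)$ is $\pi$-invariant, because $[\alpha]=\xi$. It is therefore bounded. Since $H_t$ and $h$ are uniformly Lipschitz, every loop $x$ in $\Mt$ satisfies
\begin{equation}\label{e:linear}
\Bigl|\int_0^1(H_t-h)(x(t))\,dt\Bigr|\le C_1(1+\ell(x)).
\end{equation}

We add to the usual action the term $(1-\beta)h$, which does not appear in the equation:
\[
a(s)=-\int v_s^*\omega+\int_0^1\bigl(\beta(s)H_t+K_{s,t}+(1-\beta(s))h\bigr)(u(s,t))\,dt .
\]
Then $a(\pm\infty)=L(u_\pm)$. Put $e(s)=\int_0^1|\partial_su|^2dt$. Differentiating and using \eqref{e:floer}, we get
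\begin{equation}\label{e:deriv}
\begin{split}
a'(s)=-e(s)&+\int_0^1(\partial_sK)(u)\,dt+\beta'(s)\int_0^1(H_t-h)(u)\,dt\\
&+(1-\beta(s))\int_0^1\alpha(\partial_su)\,dt .
\end{split}
\end{equation}
By \eqref{e:floer} we have $\partial_su=-J\partial_tu+JY$. The loop $u_s$ projects to a contractible loop in $M$. Hence \eqref{e:kappa} gives
\begin{equation}\label{e:drift}
\Bigl|\int_0^1\alpha(\partial_su)\,dt\Bigr|\le\kappa\,\ell(u_s)^2+\|\alpha\|_{C^0}\|Y_s\|_{C^0}.
\end{equation}
By the Cauchy--Schwarz inequality we also have
\begin{equation}\label{e:length}
\ell(u_s)\le\sqrt{e(s)}+\|Y_s\|_{C^0}.
\end{equation}

Suppose first that $s\notin S$. If $\beta(s)=1$, then $a'=-e$. If $\beta(s)=0$, then $Y_s=0$, and \eqref{e:deriv}--\eqref{e:length} give $a'\le-(1-\kappa)e$.

Now let $s\in S$. The field $Y$ is lifted from $M$, so it is uniformly bounded. Therefore \eqref{e:linear}--\eqref{e:length} give
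\[
a'\le-(1-\kappa)e+C_2(1+\sqrt e)\le-\frac{1-\kappa}2\,e+C_3 .
\]
Integrating over $\R$ proves the inequality with $C=2C_3$. In the last assertion one may take $S=\emptyset$.
\end{proof}

\begin{rem}\label{r:inv}
If $\theta'=dH'$ has the same flux as $\theta$, then \eqref{e:linear} holds with $H'_t$ in place of $h$. The same absorption of $\sqrt e$ bounds the energy of continuation solutions between $\theta$ and $\theta'$. No term like the last one in \eqref{e:deriv} occurs there. Thus invariance of the Floer complex at fixed flux needs no condition on $\kappa$.
\end{rem}

\subsection{Moduli spaces of stable configurations}\label{s:moduli}

We use the letters $\mathbf a,\mathbf b$ for generators of either complex. For $\rho\ge0$ put
\[
\beta_\rho(s)=\beta_+(s+\rho+1)\,\beta_+(\rho+1-s),
\]
and for $-1\le\rho\le0$ put $\beta_\rho=(1+\rho)\beta_0$. All the functions $\beta_\rho$ and $1-\beta_\rho$ are admissible. Besides Morse and Floer trajectories, we need four moduli problems.

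\begin{itemize}
\item $\mathcal M_+$ and $\mathcal M_-$ consist of the disks defining $n_+$ and $n_-$, together with their gradient half-lines.
\item $\mathcal N_Q$ consists of the solutions with $\beta=\beta_\rho$, $\rho\in[-1,\infty)$, with a gradient half-line at each end. At $\rho=-1$ we have $\beta\equiv0$. At $\rho=\infty$ we add the elements of $\mathcal M_+$ followed by elements of $\mathcal M_-$.
\item $\mathcal N_F$ has two parts. The first consists of the solutions with $\beta=1-\beta_\rho$, $\rho\in[-1,\infty)$. It starts at $\beta\equiv1$, and at $\rho=\infty$ it ends with two disks meeting at their centers. In the second part the centers are joined by a gradient segment of duration $\tau\in[0,\infty]$. At $\tau=\infty$ we obtain the elements of $\mathcal M_-$ followed by elements of $\mathcal M_+$.
\end{itemize}

These are the problems of \cite[\S\S2--4]{Lu}, lifted to $\Mt$. We regard the gradient lines as part of the moduli problem, and we add the usual stable broken objects. Such an object is called a \emph{configuration}. It is a chain from a generator $\mathbf a$ to a generator $\mathbf b$, made of the following pieces:
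\begin{enumerate}
\item[(i)] at most two solutions of \eqref{e:floer} with admissible $(\beta,K)$;
\item[(ii)] any number of Floer trajectories;
\item[(iii)] any number of $J$-holomorphic spheres, each entered and left at two distinct points of its domain;
\item[(iv)] at most two gradient segments or half-lines of $f$, possibly broken.
\end{enumerate}
Trees of $J$-holomorphic spheres may be attached to the pieces (i)--(iii). The capping class is carried along the chain, and it includes the classes of these trees. The energy $E$ of the configuration is the sum of the energies of the pieces (i)--(iii) and the areas of the attached spheres.

\begin{prop}\label{p:config}
There is a constant $C$ such that every configuration from $\mathbf a$ to $\mathbf b$, in any of the four problems, satisfies
\begin{equation}\label{e:config}
\frac{1-\kappa}2\,E\le L(\mathbf a)-L(\mathbf b)+C .
\end{equation}
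\end{prop}

\begin{proof}
Apply Proposition~\ref{p:energy} to the pieces (i)--(iii). A sphere with two points removed is a solution with $\beta\equiv0$ and $K=0$. So only the pieces (i) contribute an additive constant. Each attached sphere lowers the level by exactly its area.

It remains to bound the change of $h$ along a piece (iv). Since $f$ is Morse, $|\nabla f|^2\ge c\,d(f)$ for some $c>0$, where $d(v)$ is the distance from $v$ to the set of critical values. Hence every broken gradient line has length at most $\int_{\min f}^{\max f}(c\,d(v))^{-1/2}dv<\infty$. As $h$ is Lipschitz, its change is uniformly bounded. Adding these estimates gives \eqref{e:config}.
\end{proof}

We use the following standard facts about these moduli problems, and do not reprove them.

\begin{enumerate}
\item[(F1)] The configurations with given first end and with energy below a given bound have only finitely many last ends. For each last end they form a compact space.
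\item[(F2)] Suppose that the energy is bounded on each space with given ends. Then the spaces of virtual dimension zero have counts in $R$. The counts vanish for empty spaces, are invariant under $\pi\times\Gamma$, and multiply under breaking at a generator. The boundary of a space of virtual dimension one has total count zero. It consists of the configurations broken once at a generator and of those at the end values of the parameter.
\item[(F3)] At $\rho=-1$, where $K=0$, the counts for $\mathcal N_Q$ and for $\mathcal N_F$ form the identity matrices.
\end{enumerate}

Fact (F1) is Gromov--Floer compactness in the closed manifold $M$. For semi-positive $M$, facts (F2) and (F3) hold with ordinary signed counts; see \cite{HS,PSS}, \cite[\S12.1]{MS} and \cite{LO}. In that case $J$, $K$ and the metric are taken generic, and $\theta$ is perturbed by exact forms. By Lemma~\ref{l:kappa}, a small perturbation of $J$ preserves $\kappa<1$. For general $M$ the counts are the rational virtual counts of \cite{LiuT,FO}. The identities for the four problems are in \cite[Propositions 3.5, 3.6 and 4.7, and the proofs of Theorems 4.1 and 4.9]{Lu}. Virtual counts for locally Hamiltonian equations are used in \cite{O1,O2}.

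The references on disks assume that $\theta$ is exact. They use this to bound the energy, as in \cite[(2.6), (4.24)]{Lu}, and we have made that bound a hypothesis in (F2). Once it holds, a space with given ends is compact, and its curves lie in a compact subset of $\Mt$. There the equation is Hamiltonian, so its Fredholm, gluing and orientation theory is the Hamiltonian one. Perturbations are chosen for one pair of ends in each $(\pi\times\Gamma)$-orbit and transported to the others.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\noindent\emph{Step 1.} We show that all the counts define $\Lambda_\xi$-linear maps. In either complex, a homogeneous chain is a formal sum of generators with finitely many terms above any given level. By \eqref{e:config}, the energy is bounded on each space with given ends. So (F2) provides counts $n(\mathbf a,\mathbf b)$ for each of the four problems.

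Fix $\mathbf a$ and $c\in\R$. Suppose that $n(\mathbf a,\mathbf b)\ne0$ and $L(\mathbf b)>c$. Then there is a configuration from $\mathbf a$ to $\mathbf b$ with
\[
E\le\frac2{1-\kappa}\bigl(L(\mathbf a)-c+C\bigr).
\]
By (F1) there are only finitely many such $\mathbf b$. Thus $\sum_{\mathbf b}n(\mathbf a,\mathbf b)\mathbf b$ is a chain.

The counts are invariant, and the generators form finitely many free $(\pi\times\Gamma)$-orbits. Hence the counts define a finite matrix over $\Lambda_\xi$. The coefficient of $\mathbf b$ in the image of $\mathbf a$ under a composite of two such maps is the finite sum $\sum_{\mathbf c}n(\mathbf a,\mathbf c)\,n'(\mathbf c,\mathbf b)$. From $\mathcal M_+$ and $\mathcal M_-$ we obtain $\Phi$ and $\Psi$. From $\mathcal N_Q$ and $\mathcal N_F$ we obtain maps $D_Q$ and $D_F$ of degree one.

\smallskip
\noindent\emph{Step 2.} A one-dimensional space $\mathcal M_\pm$ has two kinds of boundary points: either the gradient half-line breaks, or a Floer trajectory splits off. By (F2) and Step 1,
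\[
\partial^F\Phi=\Phi\,\partial^Q,\qquad\partial^Q\Psi=\Psi\,\partial^F,
\]
where $\partial^Q$ and $\partial^F$ are the two differentials.

\smallskip
\noindent\emph{Step 3.} In a one-dimensional space $\mathcal N_Q$, the end $\rho=\infty$ contributes $\Psi\Phi$. The end $\rho=-1$ contributes the identity, by (F3). The remaining boundary points come from breaking one of the half-lines. Therefore
\[
\Psi\Phi-\mathrm{id}=\partial^QD_Q+D_Q\partial^Q .
\]
In $\mathcal N_F$, the contributions of $\rho=\infty$ and $\tau=0$ cancel. The end $\tau=\infty$ contributes $\Phi\Psi$, and the end $\rho=-1$ contributes the identity. The remaining boundary points come from Floer trajectories splitting off. Therefore
\[
\Phi\Psi-\mathrm{id}=\partial^FD_F+D_F\partial^F .
\]
By Step 1 these are identities of $\Lambda_\xi$-linear maps. This proves the first assertion of the theorem. If $\kappa(\xi)<1$, we choose $J$ and $\alpha$ with $\kappa(J,\alpha)<1$ and obtain the second.\hfill$\Box$

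\begin{proof}[Proof of Corollary~\ref{c:kahler}]
Let $J$ be the complex structure and $\alpha$ the harmonic representative of $\xi$. By Hodge theory, $\alpha$ is the real part of a closed holomorphic $1$-form $\Omega$. Then $\alpha\circ J=-\operatorname{Im}\Omega$ is closed, and $\kappa(J,\alpha)=0$ by Lemma~\ref{l:kappa}.
\end{proof}

The same argument applies on any $M$, if $\xi$ is pulled back from a closed K\"ahler manifold by a map that is holomorphic for some compatible $J$.

\section{Proof of Theorems~\ref{t:sharp} and~\ref{t:open}}\label{s:examples}

\subsection{Preliminaries}

All manifolds in this section have dimension four or satisfy $c_1|_{\pi_2}=0$. In both cases the Floer complex is defined over $\Z$ by classical transversality, and it may be computed with $t$-dependent almost complex structures \cite{Se}.

Signs are defined by the usual orientation lines. The line of an orbit $x$ depends only on the bundle $x^*TM$ with its asymptotic operator. The sign of a trajectory $u$ depends only on $u^*TM$ with its linearized operator. These constructions are natural under bundle isomorphisms and compatible with direct sums.

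We use Gompf's symplectic sum \cite{G} with the rational elliptic surface $E(1)$. Let $T_0$ be a symplectic torus with trivial normal bundle in a symplectic four-manifold $N_0$. Scale $E(1)$ so that a regular fiber has the same area as $T_0$. The sum is the union of $N_0\setminus T_0$ and the complement of this fiber, glued symplectically along small punctured tubular neighborhoods. The complement of the fiber in $E(1)$ is simply connected.

To bound $\kappa$ we shrink the metric along the flow.

\begin{lem}\label{l:collapse}
On an open subset of $M$, let $\alpha_0$ and $\lambda$ be $1$-forms and $Z$ a vector field with $\omega(Z,\cdot)=-\alpha_0$ and $\lambda(Z)=1$. For every $\epsilon>0$ there is a compatible $J_\epsilon$ on this set such that
\[
\alpha_0\circ J_\epsilon=-\epsilon^2\lambda,\qquad
\omega(\cdot,J_\epsilon\cdot)=\epsilon^2\lambda^2+\epsilon^{-2}\alpha_0^2+g_W .
\]
Here $g_W$ is the metric of any fixed compatible complex structure on $W=\ker\alpha_0\cap\ker\lambda$, extended by zero on its symplectic complement.
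\end{lem}

\begin{proof}
Define $Z'$ by $\omega(Z',\cdot)=\lambda$. Then $\omega(Z',Z)=\alpha_0(Z')=1$ and $\lambda(Z')=\alpha_0(Z)=0$. Thus $W$ is the symplectic complement of the span of $Z'$ and $Z$. Put $J_\epsilon Z'=\epsilon^{-2}Z$ and $J_\epsilon Z=-\epsilon^2Z'$.
\end{proof}

In Theorem~\ref{t:sharp} it suffices to prove $\kappa(\xi_0)\le1$ and the inequality of dimensions. Theorem~\ref{t:main} then excludes $\kappa(\xi_0)<1$.

\subsection{Dimension four}

We prove Theorem~\ref{t:sharp} for $n=2$.

\smallskip
\noindent\emph{Step 1. The manifold.} Let $\T=\R^2/\Z^2$, with coordinates $(r,y)$. Let $F_1$ be a torus with one hole, equipped with an area form, and let $c$ be a nonseparating circle in its interior. Choose a closed $1$-form $\zeta$ on $F_1$ which vanishes near $\partial F_1$ and whose restriction to $c$ has no zeros.

Let $F_0$ be a surface of genus $N\ge1$ with one boundary circle. Put $F=F_0\cup F_1$. Extend $\zeta$ by zero, and extend the area form to $\omega_F$. The extension of the area form will be specified in Step 3. On $\T\times F$ the closed form
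\[
\omega=dr\wedge dy+\omega_F+dy\wedge\zeta
\]
has the same square as the product form, so it is symplectic. The torus $T_0=\{r=0\}\times c$ is symplectic and has trivial normal bundle. Let $M$ be the sum with $E(1)$ along $T_0$. Then
\[
M=(\T\times F_0)\cup V,
\]
where $V$ does not depend on $N$. A circle in the $y$ direction can be moved into the gluing region. It is therefore contractible in $M$.

Let $b(r)$ be a function with compact support in $(0,1)$ and integral $1$. The form $\alpha=b(r)\,dr$ extends by zero to $M$. Its class $\xi_0$ does not depend on $b$.

The group $QH(\xi_0;\K)$ is the homology of $M$ with coefficients in a local system of rank one. Its holonomy along the $r$-circle is $q^{\pm1}\ne1$. Hence $\T\times F_0$ and $\T\times\partial F_0$ are acyclic. By the Mayer--Vietoris sequence, $QH(\xi_0;\K)$ is the twisted homology of $V$. In particular its dimension does not depend on $N$.

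\smallskip
\noindent\emph{Step 2. We have $\kappa(\xi_0)\le1$.} Given $\delta>0$, choose $b$ with $0\le b\le1+\delta$. Choose a compact interval $I\subset(0,1)$ whose interior contains the support of $b$. Define $X_\zeta$ on $F$ by $\omega_F(X_\zeta,\cdot)=-\zeta$. Then $Z=\partial_y+X_\zeta$ satisfies $\omega(Z,\cdot)=-dr$ and $dy(Z)=1$.

Apply Lemma~\ref{l:collapse} with $\alpha_0=dr$ and $\lambda=dy$. Let $J$ be a compatible structure on $M$ which equals $J_\epsilon$ where $r\in I$. Then $\alpha\circ J=-\epsilon^2b(r)\,dy$. A loop $x$ of length $\ell$ satisfies
\[
\Bigl|\int_x\alpha\circ J\Bigr|\le(1+\delta)\,\epsilon\ell .
\]
If $\ell\ge\epsilon$, this is at most $(1+\delta)\ell^2$.

Suppose that $\ell<\epsilon$ and that $x$ meets the support of $\alpha$. For small $\epsilon$ the loop stays in the region $r\in I$, and $r$ varies along it by at most $\epsilon\ell$. Moreover $\int_x|dy|\le\ell/\epsilon<1$, so the integer $\int_xdy$ is zero. We may therefore subtract a constant from $b$ in the integral, and we get
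\[
\Bigl|\int_x\alpha\circ J\Bigr|\le\epsilon^2\cdot\max|b'|\cdot\epsilon\ell\cdot\frac\ell\epsilon\le\ell^2
\]
for small $\epsilon$. Thus $\kappa(J,\alpha)\le1+\delta$, and $\delta$ was arbitrary.

\smallskip
\noindent\emph{Step 3. The isotopy.} Let $\gamma_t$ be the translation of $\T$ by $t$ in the $y$ direction. Let $k$ be a $C^2$-small Morse function on $\T$ with four critical points. Put
\[
\theta^{\T}_t=dr+d(k\circ\gamma_t^{-1}).
\]
Its $1$-periodic orbits are the four loops $t\mapsto\gamma_t(a)$ with $a$ critical. They are nondegenerate.

Fix a two-sided collar of $\partial F_0$ with an area form, independently of $N$. On it fix a function $\phi$ without critical points which vanishes on $\partial F_0$ and increases into $F_0$. We take its slope so small that its orbits have period greater than $1$. Extend $\phi$ to a Morse function on $F_0$ with one maximum and $2N$ saddles, \emph{all saddles having the same value}.

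Now enlarge the area form of $F_0$ away from a fixed neighborhood of its boundary. This slows the flow of $\phi$. We can thus arrange that its only $1$-periodic orbits are the critical points, and that they are nondegenerate.

On a neighborhood of $\T\times F_0$ put $\theta_t=\theta^{\T}_t+d\phi$. This form differs from $\alpha$ by an exact form, so it extends over $V$ to a closed form in the class $\xi_0$. The flow preserves $V$ and has no $1$-periodic orbits near $\partial V$. After an exact perturbation inside $V$, all $1$-periodic orbits in $V$ are nondegenerate. All choices on $V$ can be made independently of $N$.

Over the saddles of $\phi$ there are $8N$ orbits, which we call \emph{saddle orbits}. They are contractible in $M$ by Step 1. The number $m$ of all other contractible $1$-periodic orbits is bounded independently of $N$.

Choose $J_t$ on $\T\times F_0$ to be the direct sum of generic $t$-dependent structures on the two factors, and choose it generic inside $V$. A trajectory contained in $\T\times F_0$ is a pair of regular trajectories, hence regular. Every other trajectory meets the interior of $V$. So does every nonconstant holomorphic sphere, because $\T\times F_0$ is aspherical. The usual transversality arguments \cite{FHS,HS} apply to these curves. Hence these data are regular.

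\smallskip
\noindent\emph{Step 4. The differential.} Let $u$ be a Floer trajectory between saddle orbits lying over $p$ and $p'$. Let $\Omega\subset\R\times S^1$ be the preimage of $\T\times\operatorname{int}F_0$. It is open and contains both ends. The component $v:\Omega\to F_0$ of $u$ solves Floer's equation for $\phi$. Therefore
\begin{equation}\label{e:confine}
\int_\Omega|\partial_sv|^2\,ds\,dt=\int_\Omega v^*\omega_F-\int_\Omega d\phi(\partial_sv)\,ds\,dt .
\end{equation}

Collapsing $V$ to a point, we extend $v$ to a continuous map $S^2\to F_0/\partial F_0$. The target is a closed surface of genus $N\ge1$, so this map has degree zero. By the area formula, the first integral on the right of \eqref{e:confine} vanishes.

Extend $\phi|_{F_0}$ to a Lipschitz function $\bar\phi$ on $M$ which is zero on $V$. The second integral equals $\iint\partial_s(\bar\phi\circ u)\,ds\,dt=\phi(p')-\phi(p)=0$. Hence $\partial_sv=0$ on $\Omega$. Following each line $\R\times\{t\}$ from $s=-\infty$, we see that it never leaves $\Omega$ and that $v\equiv p$.

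So the trajectories between saddle orbits are exactly the maps $(\gamma_tw(s,t),p)$, where $w$ is a Floer trajectory of the Hamiltonian $k$ on $\T$. Their energies and signs are those of the trajectories $w$. In the basis $q^{\F(\tilde x)}\tilde x$ of the complex over $\K$, a trajectory $u$ contributes $\pm q^{E(u)}$. The Floer complex of $k$ over $\K$ has four generators and homology of dimension four, so its differential is zero.

It follows that the block of $\partial^F$ from saddle orbits to saddle orbits vanishes. Hence $\partial^F$ has rank at most $2m$, and
\[
\dim HF(\xi_0;\K)\ge(8N+m)-4m=8N-3m .
\]
For large $N$ this exceeds $\dim QH(\xi_0;\K)$.\hfill$\Box$

\subsection{Dimension at least six}

We now prove Theorem~\ref{t:open}, and with it Theorem~\ref{t:sharp} for $n\ge3$. We begin with a three-manifold.

\begin{lem}\label{l:Y}
There is an area-preserving diffeomorphism $\psi$ of a closed surface $\Sigma$ of genus two, equal to the identity near a disk $D$, whose mapping torus $Y$ has the following property. There are rationally independent classes $m_0,m_1\in H_1(Y;\Z)$ such that $H_1(Y;\Bbbk_\chi)\ne0$ for every field $\Bbbk$ and every character $\chi:H_1(Y;\Z)/\mathrm{torsion}\to\Bbbk^*$ whose values $z=\chi(m_0)$ and $y=\chi(m_1)$ satisfy
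\begin{equation}\label{e:alex}
y\ne-1,\qquad z+z^{-1}+2+2y+2y^{-1}=0 .
\end{equation}
\end{lem}

\begin{proof}
On a torus take straight circles $c$ and $d$ of slopes $1$ and $-1$. They meet twice with the same sign, and their complement consists of two squares. Join the squares by a tube to obtain $\Sigma$, and let $D$ lie in the tube. Let $\psi=T_c^2T_d$, where $T_c$ and $T_d$ are the Dehn twists.

Let $m_1$ be a loop that goes from the first intersection point to the second along $c$ and returns along $d$. The classes $c,d,m_1$ form a basis of $H_1(c\cup d)$. This group injects into $H_1(\Sigma)$, because $c\cup d$ has connected complement. Let $m_0$ be the circle in $Y$ traced by a point of $D$.

Let $\mathcal K$ be a local system of rank one on $\Sigma$ which is trivial along $c$ and $d$, with holonomy $y\ne-1$ along $m_1$. Choose flat sections along $c$ and $d$ which agree at the first intersection point. They define classes $[c],[d]\in H_1(\Sigma;\mathcal K)$. At the second point the sections differ by the factor $y^{\pm1}$. The final formula is symmetric in $y$ and $y^{-1}$, so we may take this factor to be $y$.

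Twisted intersection with $c$ vanishes on $[c]$ and equals $\pm(1+y)\ne0$ on $[d]$. The analogous statement holds for $d$. Hence $[c]$ and $[d]$ are linearly independent.

Each twist lifts to $\mathcal K$ so as to be the identity outside its annulus. By the Picard--Lefschetz formula, the lifts preserve the span of $[c]$ and $[d]$. For a suitable orientation of $d$ they act on it by
\[
T_c=\begin{pmatrix}1&1+y\\0&1\end{pmatrix},\qquad
T_d=\begin{pmatrix}1&0\\-(1+y^{-1})&1\end{pmatrix}.
\]
So the resulting lift $\hat\psi$ of $\psi$ has on this span the characteristic polynomial
\begin{equation}\label{e:char}
\tau^2+(2+2y+2y^{-1})\,\tau+1 .
\end{equation}

First take the trivial local system over $\Q$. The value of \eqref{e:char} at $\tau=1$ is $8$. Thus the image of $\psi_*-1$ on $H_1(\Sigma;\Q)$, which lies in the span of $c$ and $d$, equals this span. It follows that $c$ and $d$ are torsion in $H_1(Y;\Z)$, and that $m_0,m_1$ are rationally independent.

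Now let $\chi$ be as in the statement. It is trivial on $c$ and $d$, so the computation applies to its restriction to $\Sigma$. The monodromy of $Y$ acts on the local system by $z^{\pm1}\hat\psi$, as one sees over $D$. By \eqref{e:alex}, both $z$ and $z^{-1}$ are roots of \eqref{e:char}. Hence $z^{\pm1}\hat\psi_*-1$ has nonzero cokernel on $H_1(\Sigma;\Bbbk_\chi)$. By the Wang sequence this cokernel injects into $H_1(Y;\Bbbk_\chi)$.
\end{proof}

\noindent\emph{Step 1. A four-manifold.} Let $p_1,p_2$ be interior points of $D$. Give $\T$ the coordinates $(x_1,x_2)$ and the form $dx_1\wedge dx_2$. Let $(X,\omega_X)$ be the sum of $\Sigma\times\T$ with two copies of $E(1)$, along $\{p_1\}\times\T$ and $\{p_2\}\times\T$. The projection to $\Sigma$, taken outside small disks about the $p_i$, extends to a map $X\to\Sigma$. By van Kampen's theorem this map is an isomorphism on $\pi_1$.

The class $c_1(X)$ is pulled back from $\Sigma$. To see this, take a vector field on $\Sigma$ with isolated zeros which is radial near $p_1$ and $p_2$, and form its wedge with $\partial_{x_1}$. The anticanonical bundle of $E(1)$ has a section vanishing simply along the chosen fiber and nowhere else. In the gluing regions these sections are homotopic through nonvanishing sections. So $c_1(X)$ is dual to a sum of tori $\{p\}\times\T$. In particular it vanishes on $\pi_2(X)$.

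Choose an annulus $B\subset D$, away from the gluing regions, which encloses $p_1$ but not $p_2$. Write its area form as $dr\wedge dx_3$ with $x_3\in S^1$. Let $\nu(r)$ equal $0$ near the inner boundary and $1$ near the outer boundary. Put
\[
\sigma=dx_1\wedge d\nu,
\]
a closed form supported in $B\times\T$. Let $\varphi:X\to X$ be given by $x_2\mapsto x_2+\nu(r)$ over $B$, by $\psi\times\mathrm{id}$ outside $D$, and by the identity elsewhere. Then
\begin{equation}\label{e:twist}
\varphi^*\omega_X=\omega_X+\sigma,\qquad\varphi^*\sigma=\sigma,\qquad(\omega_X+s\sigma)^2=\omega_X^2\quad(s\in\R).
\end{equation}

\smallskip
\noindent\emph{Step 2. A circle action.} The complement of $B\times\T$ in $X$ has an inner piece and an outer piece. Define a circle bundle $P\to X$ as follows. It is trivial over the union of the inner piece and $B\times\T$, with fiber coordinate $\vartheta$. It is trivial over the outer piece, with fiber coordinate $\vartheta'$. Along the outer boundary of $B\times\T$ we glue by $\vartheta'=\vartheta-x_1$.

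The forms $d\vartheta$, $d\vartheta-\nu\,dx_1$ and $d\vartheta'$ fit together to a connection form $\lambda$ with $d\lambda=\sigma$. Leaving the fiber coordinates unchanged, we lift $\varphi$ to a map $\hat\varphi:P\to P$ preserving $\lambda$.

The fibers of $P$ are contractible in $P$. Indeed, the $x_1$-circle is contractible in each of the two pieces of $X$, since each contains the complement of a fiber in $E(1)$. Its lift $\{\vartheta=0\}$ is therefore contractible over the inner piece. Over the outer piece the same lift is $\{\vartheta'=-x_1\}$, which is homotopic to a reversed fiber. In particular $\pi_1(P)=\pi_1(\Sigma)$.

By \eqref{e:twist}, the form
\[
\omega_X+d(s\lambda)=\omega_X+s\sigma+ds\wedge\lambda
\]
on $\R\times P$ is symplectic and invariant under $(s,p)\mapsto(s-1,\hat\varphi(p))$. Let $M^6$ be the quotient. It fibers over the circle, and its natural map to $Y$ is an isomorphism on $\pi_1$. Put
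\[
M=M^6\times\Sigma^{n-3},\qquad\xi_0=[ds].
\]
The tangent bundle of $\R\times P$ is the sum of a trivial complex line and the pullback of $TX$. Hence $c_1$ vanishes on $\pi_2(M)$. Rotation of the fibers of $P$ defines a free symplectic circle action $\gamma_t$ on $M$ with contractible orbits. Its generator $Z$ satisfies $\omega(Z,\cdot)=-ds$.

\smallskip
\noindent\emph{Step 3. We have $\kappa(\xi_0)\le1$.} Apply Lemma~\ref{l:collapse} to $ds$ and $\lambda$, with an invariant structure on $W$ and with $\epsilon\le1$. The tensor $ds^2+g_W$ descends to a metric on $M/S^1$.

For a loop $x$ in $M$, put $m=\int_x\lambda$ and let $\bar\ell$ be the length of its projection to $M/S^1$. By Minkowski's inequality,
\[
\ell(x)^2\ge\epsilon^2m^2+\bar\ell^{\,2}.
\]
If the projection is short, then $m$ is congruent modulo $\Z$ to the integral of the curvature over a disk of area $O(\bar\ell^{\,2})$. Since also $\operatorname{dist}(m,\Z)\le1/2$, all loops satisfy $\operatorname{dist}(m,\Z)\le C\bar\ell^{\,2}$, with $C$ independent of $\epsilon$.

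Every real number $m$ satisfies $|m|\le m^2+\operatorname{dist}(m,\Z)$. If $C\epsilon^2\le1$, we conclude that
\[
\Bigl|\int_xds\circ J_\epsilon\Bigr|=\epsilon^2|m|\le\epsilon^2m^2+C\epsilon^2\bar\ell^{\,2}\le\ell(x)^2 .
\]

\smallskip
\noindent\emph{Step 4. The quantum complex near $\xi_0$.} Since $M$ is a mapping torus, $C_*(\Mt)$ is homotopy equivalent to the cone of a map $1-Q$ on a finite free $\Z\pi$-complex. Using the monodromy or its inverse, we arrange that $\xi_0(g)=-1$ for each of the finitely many $g$ occurring in the matrix $Q$. For $\xi$ near $\xi_0$ these elements have positive weight. Then $\sum_{j\ge0}Q^j$ converges over $\Lambda_\xi$ and inverts $1-Q$. So $QC_*(\xi)$ is contractible for all $\xi$ near $\xi_0$.

\smallskip
\noindent\emph{Step 5. The Floer complex near $\xi_0$.} Let $\xi=\xi_0+\eta$, with $\eta$ so small that $\kappa(\eta)<1$. Choose regular data $(\theta,J)$ of flux $\eta$, and put
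\[
\theta'_t=ds+(\gamma_t)_*\theta_t,\qquad J'_t=(\gamma_t)_*J .
\]
Then $\theta'$ has flux $\xi$. The map $u(s,t)\mapsto\gamma_tu(s,t)$ identifies the contractible orbits and the trajectories of $(\theta,J)$ with those of $(\theta',J')$. It preserves regularity and signs. We must determine its effect on the coefficients.

Since its orbits are contractible, $\gamma_t$ lifts to a circle action on $\Mt$ commuting with $\pi$. The induced map $x\mapsto\gamma x$ on loops pulls back $d\F'$ to $d\F$, where $\F'$ is the action functional of $\theta'$. As $c_1|_{\pi_2}=0$, the form $\omega$ embeds $\Gamma$ in $\R$. So a point of $\widetilde{\mathcal L}$ is determined by its loop and its action.

The loop space of $\Mt$ is connected. After adding a constant to $\F'$, we therefore get a unique lift $G:\widetilde{\mathcal L}\to\widetilde{\mathcal L}$ of $x\mapsto\gamma x$ with $\F'\circ G=\F$. It is continuous along paths and commutes with $\Gamma$.

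For $g\in\pi$, the points $gG(\tilde x)$ and $G(g\tilde x)$ lie over the same loop. Their actions are $\F(\tilde x)+\xi(g)$ and $\F(\tilde x)+\eta(g)$. Hence there is a homomorphism $\delta:\pi\to\Gamma$ such that
\[
\omega(\delta(g))=\xi_0(g),\qquad G\bigl((g,A)\tilde x\bigr)=(g,A+\delta(g))\,G(\tilde x).
\]
Since $w_\xi(g,A+\delta(g))=w_\eta(g,A)$, the rule $g\,e^A\mapsto g\,e^{A+\delta(g)}$ is a ring isomorphism $\Lambda_\eta\to\Lambda_\xi$. Up to a shift of degree, $G$ identifies the two Floer complexes over this isomorphism.

We now apply Theorem~\ref{t:main} to $\eta$. Up to a shift of degree it gives
\begin{equation}\label{e:seidel}
CF_*(\theta',J')\simeq\Lambda_\xi\otimes_\iota C_*(\Mt),\qquad\iota(g)=g\,e^{\delta(g)} .
\end{equation}
Here $\iota(g)$ has weight $-\eta(g)$.

\smallskip
\noindent\emph{Step 6. Nonvanishing.} The Floer complex is bounded and free. If it were acyclic over $\Lambda_\xi$ or over $\overline\Lambda_\xi$, it would be contractible. It would then remain acyclic under every homomorphism from $\overline\Lambda_\xi$ to a field $\Bbbk$. By \eqref{e:seidel}, the homology over $\Bbbk$ is $H_*(M;\Bbbk_\chi)$, where $\chi$ is the character induced by $\iota$. So it suffices to find one field for which this group is nonzero.

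For $\eta=0$ take $\Bbbk=\K$. Then $\chi$ is trivial, and
\[
HF(\xi_0;\K)\cong H_*(M;\K)\ne0=QH(\xi_0;\K).
\]
Together with Step 3 this completes the proof of Theorem~\ref{t:sharp}.

Now regard $m_0,m_1$ as classes in $H_1(M;\Z)$, and let
\[
U=\bigl\{\xi_0+\eta\ :\ \|\eta\|<\epsilon_0,\ \ |\eta(m_1)|>|\eta(m_0)|\bigr\},
\]
with $\epsilon_0$ so small that Steps 4 and 5 apply. By Lemma~\ref{l:Y} this open set is nonempty and has $\xi_0$ in its closure. For $\xi\in U$, let $z,y\in\overline\Lambda_\xi$ be the monomials determined by $\iota(m_0)$ and $\iota(m_1)$. Put
\[
\Delta=z+z^{-1}+2+2y+2y^{-1}.
\]
The part of $\Delta$ of lowest weight is the single term $2y$ or $2y^{-1}$. So the lowest part of every nonzero multiple of $\Delta$ has even coefficients. Thus $\Delta$ is not a unit, and it lies in a maximal ideal of $\overline\Lambda_\xi$. Let $\Bbbk$ be the residue field.

The monomial $y$ has nonzero weight. Hence $1+y$ is a unit of $\overline\Lambda_\xi$, and its image in $\Bbbk$ is not zero. So \eqref{e:alex} holds in $\Bbbk$. The character $\chi$ kills torsion, because it factors through the torsion-free abelian group $(\pi/\ker\xi)\times\Gamma$. First homology with local coefficients depends only on the fundamental group, so Lemma~\ref{l:Y} gives
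\[
H_1(M^6;\Bbbk_\chi)\cong H_1(Y;\Bbbk_\chi)\ne0 .
\]
Finally, $\Sigma^{n-3}$ has nonzero Euler characteristic, so its twisted homology is nonzero. By the K\"unneth formula $H_*(M;\Bbbk_\chi)\ne0$. Together with Step 4 this proves Theorem~\ref{t:open}.\hfill$\Box$

\begin{thebibliography}{LiuT}

\bibitem[BX]{BX} S. Bai and G. Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[BG]{BG} J.-F. Barraud and A. Gadbled, \emph{Floer--Novikov fundamental group and small flux symplectic isotopies}, arXiv:2111.06151.

\bibitem[FGM]{FGM} M. Fern\'andez, A. Gray and J. Morgan, \emph{Compact symplectic manifolds with free circle actions, and Massey products}, Michigan Math. J. \textbf{38} (1991), 271--283.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

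\bibitem[FMP]{FMP} U. Frauenfelder, W. Merry and G. Paternain, \emph{Floer homology for magnetic fields with at most linear growth on the universal cover}, J. Funct. Anal. \textbf{262} (2012), 3062--3090.

\bibitem[FO]{FO} K. Fukaya and K. Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem[G]{G} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem[HS]{HS} H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, The Floer memorial volume, Birkh\"auser, 1995, 483--524.

\bibitem[K]{K} D. Kotschick, \emph{Free circle actions with contractible orbits on symplectic manifolds}, Math. Z. \textbf{252} (2006), 19--25.

\bibitem[Le]{Le} H. V. L\^e, \emph{The Calabi invariant and the least number of periodic solutions of locally Hamiltonian equations}, arXiv:1511.00638.

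\bibitem[LO]{LO} H. V. L\^e and K. Ono, \emph{Symplectic fixed points, the Calabi invariant and Novikov homology}, Topology \textbf{34} (1995), 155--176.

\bibitem[LiuT]{LiuT} G. Liu and G. Tian, \emph{Floer homology and Arnold conjecture}, J. Differential Geom. \textbf{49} (1998), 1--74.

\bibitem[Lu]{Lu} G. Lu, \emph{An explicit isomorphism between Floer homology and quantum homology}, Pacific J. Math. \textbf{213} (2004), 319--363; arXiv:math/0011155.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem[O1]{O1} K. Ono, \emph{Floer--Novikov cohomology and symplectic fixed points}, J. Symplectic Geom. \textbf{3} (2005), 545--563.

\bibitem[O2]{O2} K. Ono, \emph{Floer--Novikov cohomology and the flux conjecture}, Geom. Funct. Anal. \textbf{16} (2006), 981--1020.

\bibitem[OP]{OP} K. Ono and A. Pajitnov, \emph{On the fixed points of a Hamiltonian diffeomorphism in presence of fundamental group}, arXiv:1405.2505.

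\bibitem[PSS]{PSS} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem[Se]{Se} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

\end{thebibliography}

\end{document}
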